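\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\real}{\mathsf{Real}}
\newcommand{\nat}{\mathsf{Nat}}
\newcommand{\To}{\Rightarrow}
\newcommand{\Ctx}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\bind}{\mathsf{bind}}
\newcommand{\unif}{\mathsf{unif}}
\newcommand{\mean}{\mathsf{mean}}
\newcommand{\letin}[3]{\mathsf{let}\ #1\Leftarrow #2\ \mathsf{in}\ #3}

\title{On the Existence of Metric Models\\ of the Simply Typed $\lambda$-Calculus}
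\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ordinary metric spaces are widely regarded as unsuitable for the full simply typed $\lambda$-calculus. Distances between higher-order programs are therefore taken to be functions, often at the price of some metric axioms. We determine exactly when ordinary metrics suffice. Every simply typed language over the reals with countably many continuous primitives, including subtraction and multiplication, has a fully abstract model in complete separable metric spaces in which application is jointly continuous and every program is Lipschitz. The metrics come from context distances that obey a Leibniz rule. For an arbitrary set of primitives, such a model exists if and only if the primitives lie in a $\sigma$-compact set of continuous functions; otherwise no choice of topologies makes application continuous. Local Lipschitz bounds with respect to the Euclidean distance are characterised by the same condition in $C^1$, and can never be expressed by a single number at each type. The construction extends to primitive recursion and probabilistic choice, giving a cartesian closed category of Polish spaces with a submonad of the Giry monad.
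\end{abstract}

\section{Introduction}

Replacing a program by a cheaper approximation is routine in numerical and probabilistic computing. To justify such a replacement one needs a distance between programs, and a way of propagating it through the constructs of the language. For linear and graded calculi, ordinary metric spaces do this job \cite{RP10}.

For the simply typed $\lambda$-calculus, where arguments are copied freely, they seem to fail. Metric spaces and non-expansive maps do not form a cartesian closed category. The supremum distance between $\lambda x.x$ and $\lambda x.\sin(x)$ is infinite. The largest difference that a context can observe carries no quantitative information, because contexts amplify errors at will \cite{CD17,Pis21}.

\emph{Differential logical relations} \cite{DGY19} avoid these problems by letting the distance between two functions be a function. Dal Lago, Hoshino and Pistone \cite{DHP25} identified the resulting structure: the distances are transitive and quasi-reflexive, but neither reflexive nor symmetric. They also asked how an \emph{observational} distance could be defined, and pointed out a circularity. To compare programs one should let the context vary as well, so a distance between contexts is needed first. Other constructions recover more of the metric axioms, again with distances whose complexity grows with the type \cite{GP21,Pis21}.

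Behind these works lies a basic question: can the real line be lifted to all simple types by \emph{ordinary} metric spaces? Equivalent programs should be the same point, and the error in an application $f\,x$ should be controlled by the errors in $f$ and $x$ together.

This paper answers the question. The answer depends only on the first-order primitives, and it is positive whenever they are continuous and countably many. The idea is to select increasing classes of contexts $\CC_0\subseteq\CC_1\subseteq\cdots$ so that the errors observed by $\CC_k$ on $f\,x$ are controlled by those observed by $\CC_{k+1}$ on $f$ and on $x$. The circularity then becomes an induction on $k$, carried out at all types at once.

\subparagraph{Contributions} We prove the following results.
\begin{itemize}
\item If the primitives form a $\sigma$-compact set of continuous functions, the language has a fully abstract model in complete separable metric spaces, with jointly continuous application (Theorem~\ref{thm:lift}). This is in Sections 3 and 4.
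\item The model satisfies a fundamental lemma with genuine metrics, valued in one quantale for all types. It also carries real-valued metrics for which every program is Lipschitz (Theorems~\ref{thm:fl} and~\ref{thm:num}). This is in Section 5.
\item The hypothesis is sharp. We characterise the languages that have any topological model, and those that have a locally Lipschitz one (Theorem~\ref{thm:char}). We also show that real-valued distances cannot make all programs H\"older if the distance on the reals is kept exactly Euclidean (Theorem~\ref{thm:holder}). This is in Section 6.
\item The construction extends to G\"odel's recursor, probabilistic choice and continuous sampling (Theorem~\ref{thm:prob}). This is in Section 7.
\end{itemize}

\section{From Contextual Equivalence to Metric Models}

In this section we fix the language and say what counts as a metric model of it.

\subparagraph{Syntax and Contextual Equivalence}
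Let $\Phi$ be a set of functions $\phi\colon\R^n\to\R$, of various arities $n\geq1$. \emph{Throughout the paper, $\Phi$ contains subtraction and multiplication.} The language $\Lambda(\Phi)$ has the following types and terms, with the usual typing rules:
\begin{align*}
A,B&::=\real\mid A\times B\mid A\To B,\\
t,s&::=x\mid \underline{c}\mid\phi(t_1,\dots,t_n)\mid t\,s\mid\lambda x.t\mid\langle t,s\rangle\mid\mathsf{fst}(t)\mid\mathsf{snd}(t)
\qquad(c\in\R,\ \phi\in\Phi).
\end{align*}
Taking for $\Phi$ the set of all functions gives the calculus of \cite{DHP25}.

Terms have their standard set-theoretic denotation. A \emph{context} on $A$ is a closed term $C\colon A\To\real$. Closed terms $t,s\colon A$ are \emph{contextually equivalent} if $C\,t$ and $C\,s$ denote the same real for all contexts $C$. We write $X_A$ for the set of equivalence classes, and call its elements \emph{programs}. Terms with equal denotations are equivalent, $X_\real$ is $\R$, and application is well defined on programs.

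\subparagraph{Models}
\begin{definition}
A \emph{model} of $\Lambda(\Phi)$ is a Henkin model over $\R$. It consists of sets $M_A$, where $M_\real=\R$, $M_{A\times B}=M_A\times M_B$, and $M_{A\To B}$ is a set of functions from $M_A$ to $M_B$, such that the set-theoretic clauses give every term a value in every environment. A model is
\begin{itemize}
\item \emph{fully abstract} if closed terms have equal values exactly when they are contextually equivalent;
\item \emph{topological} if each $M_A$ has a topology, the usual one on $\R$ and the product topology on products, and each application map $M_{A\To B}\times M_A\to M_B$ is jointly continuous;
\item \emph{Polish} if it is topological and each $M_A$ is separable and completely metrizable.
\end{itemize}
\end{definition}

In a topological model every term $t$ depends continuously on its free variables, since its value at $\vec\xi$ is $(\lambda\vec x.t)\,\xi_1\cdots\xi_n$. After adjoining a one-point space, the spaces $M_A$ form a cartesian closed category of continuous maps, whose morphisms from $M_A$ to $M_B$ are the elements of $M_{A\To B}$.

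\subparagraph{Small Sets of Primitives}
For $r\in\{0,1\}$, let $C^r(\R^n)$ be the space of functions with continuous partial derivatives up to order $r$, with the topology of locally uniform convergence of these derivatives.

\begin{definition}
$\Phi$ is \emph{$\sigma$-compact in $C^r$} if it is a countable union of sets $\Phi_l$, each of which is compact in some $C^r(\R^{n_l})$. It is \emph{$C^r$-small} if the same holds with relatively compact sets.
\end{definition}

\begin{example}\label{ex:small}
Every countable set of $C^r$ functions is $\sigma$-compact in $C^r$. By the Arzel\`a--Ascoli theorem, the set of all Lipschitz functions, together with multiplication, is $\sigma$-compact in $C^0$. The set of all smooth functions is not $C^0$-small: given relatively compact sets $\Phi_l\subseteq C^0(\R)$, there is a smooth $f$ with $f(l)>\sup_{\phi\in\Phi_l}|\phi(l)|$ for all $l\in\N$.
\end{example}

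\section{Precompact Sets of Contexts}

In this section we single out sets of contexts that cannot amplify errors without bound, and we prove three lemmas about them. Until the end of Section 5 we fix $r\in\{0,1\}$ and a decomposition $\Phi=\bigcup_l\Phi_l$ into non-empty compact subsets of the spaces $C^r(\R^{n_l})$.

\subparagraph{Families of Programs}
A \emph{scheme} is a term without numerals, whose free variables $a_1,\dots,a_n$ have type $\real$, and whose primitives are replaced by placeholders $\theta_1,\dots,\theta_m$. Each $\theta_j$ ranges over a specified set $\Phi_{l_j}$. Given a scheme of type $A$ and a product $I$ of $n$ intervals $[-N,N]$, with $N$ a positive integer, substitution defines a map
\[
p\colon P\to X_A,\qquad P=I\times\Phi_{l_1}\times\dots\times\Phi_{l_m}.
\]
We call $p$ a \emph{family}. Its domain is compact and metrizable. There are countably many families of type $A$, and their images cover $X_A$. If $p$ and $q$ are families of types $A\To B$ and $A$, then $(z,w)\mapsto p(z)\,q(w)$ is a family of type $B$, up to the order of coordinates.

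Let $\BB(P)$ be the space of continuous functions on $P$ which, if $r=1$, also have continuous partial derivatives in the coordinates of $I$. Its norm is the maximum of the supremum norms of the function and of these derivatives.

Let $\Ctx_A$ be the set of contexts on $A$, regarded as functions $X_A\to\R$. It is a real algebra, it contains the constants, and it separates points.

\begin{lemma}\label{lem:reg}
If $C\in\Ctx_A$ and $p\colon P\to X_A$ is a family, then $C\circ p\in\BB(P)$.
\end{lemma}
\begin{proof}
Apply $C$ to the scheme and normalise, treating primitives and placeholders as inert symbols. A normal term of type $\real$ whose free variables have type $\real$ is built from variables and numerals by primitives and placeholders alone. The maps $(\theta,y)\mapsto\theta(y)$ and, if $r=1$, $(\theta,y)\mapsto\partial_i\theta(y)$ are continuous on $\Phi_l\times\R^{n_l}$. The claim follows by composition and the chain rule.
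\end{proof}

\subparagraph{Precompactness}
Enumerate the families of type $A$ as $p_j\colon P_j\to X_A$, for $j\geq1$, and put
\[
L_i^A=\bigcup_{j\leq i}p_j(P_j),\qquad \|C\|_i=\max_{j\leq i}\|C\circ p_j\|_{\BB(P_j)}.
\]
A set $T\subseteq\Ctx_A$ is \emph{precompact} if it is totally bounded for each of the increasing seminorms $\|\cdot\|_i$. A non-empty precompact set defines a finite \emph{context distance} and a finite \emph{size}:
\[
d_T(x,y)=\sup_{C\in T}|C\,x-C\,y|,\qquad |x|_T=\sup_{C\in T}|C\,x|.
\]
Note that $\bigl||x|_T-|y|_T\bigr|\leq d_T(x,y)$. We use three elementary facts.
\begin{description}
\item[(P1)] Precompactness is preserved by subsets, finite unions, scalar multiples, and the operation $T-T'=\{C-C'\mid C\in T,\ C'\in T'\}$.
\item[(P2)] If each $T_m$ is precompact and $\sup_{C\in T_m}\|C\|_i\to0$ as $m\to\infty$ for each $i$, then $\bigcup_mT_m$ is precompact. Hence, for any precompact sets $T_m$, there are $c_m>0$ such that $\bigcup_mc_mT_m$ is precompact.
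\item[(P3)] If $T$ is precompact, every family $p$ is continuous for $d_T$, since the functions $C\circ p$ with $C\in T$ are equicontinuous. If $r=1$, then $p$ is also Lipschitz in its real coordinates.
\end{description}

We say that $h\colon X_A\to\R$ is \emph{continuous along families} if $h\circ p$ is continuous for every family $p$.

\begin{lemma}[Majorants]\label{lem:maj}
If $h\colon X_A\to\R$ is continuous along families, there is a precompact $S\subseteq\Ctx_A$ such that $h(x)\leq|x|_S$ for all $x$.
\end{lemma}
\begin{proof}
Give $X_A$ the coarsest topology making all contexts continuous. It is Hausdorff, and families are continuous by Lemma~\ref{lem:reg}. So each $L_i=L_i^A$ is compact, and $P_1\sqcup\dots\sqcup P_i\to L_i$ is a quotient map. Therefore $h$ is continuous on $L_i$.

We construct $s_i\in\Ctx_A$ such that $s_i>h$ on $L_i$ and $\|s_{i+1}-s_i\|_i\leq2^{-i}$. Let $s_1$ be a large constant. Given $s_i$, the set $Z=\{x\in L_{i+1}\mid s_i(x)\leq h(x)\}$ is compact and disjoint from $L_i$. By Urysohn's lemma and the Stone--Weierstrass theorem on $L_{i+1}$, there is $C\in\Ctx_A$ with $|C|\leq1/2$ on $L_i$ and $C\geq2$ on $Z$. Its powers satisfy $C^{2N}\geq0$ everywhere, $C^{2N}\geq4^N$ on $Z$, and
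\[
\|C^{2N}\|_i\leq\max\bigl(2^{-2N},\ 2N\,2^{1-2N}\|C\|_i\bigr).
\]
So $s_{i+1}=s_i+C^{2N}$ is as required for large $N$.

The sequence $(s_i)$ is Cauchy for every seminorm, so $S=\{s_i\mid i\geq1\}$ is precompact. Every $x$ lies in some $L_i$, and then $h(x)<s_i(x)\leq|x|_S$.
\end{proof}

The next lemma is the heart of the construction. Fixing one argument of an application turns a context on the result into a context on the other argument. The contexts obtained in this way need not form a precompact set, but they do once they are divided by a suitable size of the fixed argument.

\begin{lemma}[Splitting]\label{lem:split}
Let $m\colon X_A\times X_B\to X_D$ be application, with its two arguments in either order, and let $T\subseteq\Ctx_D$ be non-empty and precompact. For $C\in T$ and $y\in X_B$, write $C_y\in\Ctx_A$ for the context $x\mapsto C(m(x,y))$. There is a precompact $S\subseteq\Ctx_B$, containing the constant $1$, such that
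\[
T'=\{\,C_y/|y|_S\mid C\in T,\ y\in X_B\,\}
\]
is precompact. In particular,
\[
d_T(m(x,y),m(x',y))\leq d_{T'}(x,x')\,|y|_S,\qquad |m(x,y)|_T\leq|x|_{T'}\,|y|_S.
\]
\end{lemma}
\begin{proof}
Let $p\colon P\to X_A$ and $q\colon Q\to X_B$ be families. Since $m\circ(p\times q)$ is a family, the functions $C\circ m\circ(p\times q)$ with $C\in T$ form a totally bounded subset of $\BB(P\times Q)$. Currying is a linear map of norm at most $1$ from $\BB(P\times Q)$ to the space of continuous maps $Q\to\BB(P)$. A totally bounded set of such maps is equicontinuous, and its values form a totally bounded set. Taking $p=p_1,\dots,p_i$, we obtain:
\begin{itemize}
\item[($*$)] for each $i$ and $q$, the maps $w\mapsto C_{q(w)}$ with $C\in T$ are equicontinuous for $\|\cdot\|_i$, and their values form a totally bounded set for $\|\cdot\|_i$.
\end{itemize}
Choose a finite $F_i\subseteq\Ctx_A$ which is a $4^{-i}$-net, for $\|\cdot\|_i$, of $\{C_y\mid C\in T,\ y\in L_i^B\}$. Define
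\[
e_i(y)=\sup_{C\in T}\,\min_{E\in F_i}\|C_y-E\|_i,\qquad h(y)=\sum_{i\geq1}2^ie_i(y).
\]
By ($*$), each $e_i$ is finite and continuous along families. On $L_j^B$ we have $2^ie_i\leq2^{-i}$ for all $i\geq j$. So the series converges uniformly along each family, and $h$ is continuous along families. Let $S$ be given by Lemma~\ref{lem:maj}, with the constant $1$ added.

For any $C\in T$, $y\in X_B$ and $i$, some $E\in F_i$ satisfies $\|C_y-E\|_i\leq e_i(y)\leq2^{-i}|y|_S$. Since $|y|_S\geq1$, the context $C_y/|y|_S$ is within $2^{-i}$, for $\|\cdot\|_i$, of the precompact set $\{\lambda E\mid\lambda\in[0,1],\ E\in F_i\}$. Fixing $j$ and letting $i\geq j$ grow shows that $T'$ is totally bounded for $\|\cdot\|_j$. The two inequalities are immediate from the definition of $T'$.
\end{proof}

\begin{lemma}[Finite testing]\label{lem:fin}
For each non-empty precompact $T$, there are a precompact $T^+$ and finite sets $F_i\subseteq T$ such that, for all $i,x,y$,
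\[
d_T(x,y)\leq d_{F_i}(x,y)+2^{-i}\bigl(|x|_{T^+}+|y|_{T^+}\bigr).
\]
\end{lemma}
\begin{proof}
Choose finite sets $F_i\subseteq T$ and maps $\pi_i\colon T\to F_i$ with $\|C-\pi_iC\|_i\leq4^{-i}$. The set $T^+=\{2^i(C-\pi_iC)\mid C\in T,\ i\geq1\}$ is precompact by (P1) and (P2). It satisfies $|C\,x-(\pi_iC)\,x|\leq2^{-i}|x|_{T^+}$, and we conclude by the triangle inequality.
\end{proof}

\section{A Cartesian Closed Category of Complete Metric Spaces}

In this section we define the distances on programs, complete the resulting spaces, and show that the completions form a model.

\subparagraph{Context Distances with a Leibniz Rule}
\begin{proposition}\label{prop:leibniz}
There are precompact sets $\CC_0^A\subseteq\CC_1^A\subseteq\cdots\subseteq\Ctx_A$, with $\CC_0^\real=\{1,\mathrm{id}\}$, $1\in\CC_0^A$ and $(\CC_k^A)^+\subseteq\CC_{k+1}^A$, whose distances and sizes
\begin{equation}\label{eq:ctx}
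d_k(x,y)=\sup_{C\in\CC_k^A}|C\,x-C\,y|,\qquad |x|_k=\sup_{C\in\CC_k^A}|C\,x|
\end{equation}
satisfy, for all $f,g\in X_{A\To B}$ and $x,y\in X_A$,
\begin{align}
d_k(f\,x,g\,y)&\leq d_{k+1}(f,g)\,|x|_{k+1}+|g|_{k+1}\,d_{k+1}(x,y),\label{eq:leib}\\
|f\,x|_k&\leq|f|_{k+1}\,|x|_{k+1}.\label{eq:size}
\end{align}
\end{proposition}
\begin{proof}
Put $\CC_0^A=\{1\}$ for $A\neq\real$, and suppose that stage $k$ is defined at all types. For each pair $(A,B)$, apply Lemma~\ref{lem:split} to $\CC_k^B$ twice, once for each order of the arguments. We get precompact sets $S_{A,B},S'_{A,B}\subseteq\Ctx_A$ and $T_{A,B},T'_{A,B}\subseteq\Ctx_{A\To B}$ such that
\begin{gather*}
d_k(f\,x,g\,x)\leq d_{T_{A,B}}(f,g)\,|x|_{S_{A,B}},\qquad
|f\,x|_k\leq|f|_{T_{A,B}}\,|x|_{S_{A,B}},\\
d_k(g\,x,g\,y)\leq|g|_{T'_{A,B}}\,d_{S'_{A,B}}(x,y).
\end{gather*}
A type $A$ receives one requirement for each of the countably many types $B$. By (P2) there are $c_{A,B}>0$ such that
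\[
U_A=\bigcup_Bc_{A,B}\,(S_{A,B}\cup S'_{A,B})
\]
is precompact. We compensate for this rescaling at the function type, which determines the pair $(A,B)$. Put $W_{A\To B}=c_{A,B}^{-1}\,(T_{A,B}\cup T'_{A,B})$, and put $W_D=\emptyset$ if $D$ is not a function type. Finally, let
\[
\CC_{k+1}^D=\CC_k^D\cup(\CC_k^D)^+\cup U_D\cup W_D.
\]
The factors $c_{A,B}$ cancel in each of the three products above. This gives \eqref{eq:size} and, by the triangle inequality through $g\,x$, also \eqref{eq:leib}.
\end{proof}

\subparagraph{Completion}
On $\real$, the distance $d_0$ is Euclidean. So \eqref{eq:leib} gives $|C\,x-C\,y|\leq|C|_1\,d_1(x,y)$ for \emph{every} context $C$, and hence $d_1$ separates programs. For any reals $N_k\geq1$, the formula
\begin{equation}\label{eq:d}
d(x,y)=\sup_k\,\min\bigl(2^{-k},\,N_k\,d_k(x,y)\bigr)
\end{equation}
therefore defines a metric on $X_A$. A sequence is Cauchy, or converges, for $d$ exactly when it does so for every $d_k$. Let $M_A$ be the completion of $X_A$. It does not depend on the $N_k$, which we choose in Section 5. It is separable, because $X_A$ is covered by countably many continuous images of compact metrizable spaces, by (P3).

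The $d_k$ and the sizes extend continuously to $M_A$. Sizes are bounded along Cauchy sequences, so \eqref{eq:leib} shows that application sends pairs of Cauchy sequences to Cauchy sequences. It thus extends to a map $M_{A\To B}\times M_A\to M_B$. The extension satisfies \eqref{eq:leib} and \eqref{eq:size}, and so it is jointly continuous.

The formulas \eqref{eq:ctx} remain true on $M_A$. Indeed, $x\mapsto(C\,x)_{C\in\CC_k^A}$ is a $d_k$-isometry from $X_A$ into $\ell^\infty(\CC_k^A)$. It extends to $M_A$, and by continuity the coordinates of the extension are still the maps $x\mapsto C\,x$. In particular, \emph{contexts separate the points of $M_A$}.

Call a subset of $M_A$ \emph{bounded} if every size $|\cdot|_k$ is bounded on it.

\begin{lemma}\label{lem:hb}
Bounded subsets of $M_A$ are relatively compact.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:fin} and continuity give $d_k(x,y)\leq d_{F_i}(x,y)+2^{-i}(|x|_{k+1}+|y|_{k+1})$ on $M_A$, with $F_i\subseteq\CC_k^A$ finite. A bounded set has bounded image in $\R^{F_i}$, so it is totally bounded for $d_{F_i}$. Letting $i$ grow, we see that it is totally bounded for every $d_k$, hence for the complete metric $d$.
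\end{proof}

\subparagraph{The Model}
It remains to check that the new points of $M_{A\To B}$ are functions, that is, determined by their values.

\begin{theorem}[Metric Lifting]\label{thm:lift}
Let $r\in\{0,1\}$ and let $\Phi$ be $\sigma$-compact in $C^r$. Then $\Lambda(\Phi)$ has a fully abstract Polish model $M$ in which programs are dense. Its topologies are generated by the finite context distances \eqref{eq:ctx}, which satisfy \eqref{eq:leib} and \eqref{eq:size} on the whole model. On $\real$, the distance $d_0$ is Euclidean and, if $r=1$, every $d_k$ is bi-Lipschitz equivalent to it on each bounded interval.
\end{theorem}
\begin{proof}
\emph{The ground type.} On $X_\real=\R$ we have $d_k\geq d_0$. Applying (P3) to the families $[-N,N]\hookrightarrow\R$ shows that $d_k$ is continuous for the usual topology, and Lipschitz on bounded intervals if $r=1$. So $d$ is complete on $\R$ and induces its usual topology, and $M_\real=\R$.

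\emph{Products.} Pairing and projections are programs. They give continuous maps between $M_A\times M_B$ and $M_{A\times B}$ which are mutually inverse on programs, hence everywhere. We identify these two spaces.

\emph{Terms.} For a term $x_1:A_1,\dots,x_n:A_n\vdash t:B$ and $\xi_i\in M_{A_i}$, put $\sem t\vec\xi=(\lambda\vec x.t)\,\xi_1\cdots\xi_n$. The clauses of the set-theoretic interpretation all hold. For instance,
\[
\sem{t\,s}\vec\xi=(\sem t\vec\xi\,)\,(\sem s\vec\xi\,),\quad
(\sem{\lambda y.t}\vec\xi\,)\,\eta=\sem t(\vec\xi,\eta),\quad
\sem{\phi(t_1,\dots)}\vec\xi=\phi(\sem{t_1}\vec\xi,\dots).
\]
The reason is that each clause equates two continuous functions which agree on programs.

\emph{Extensionality.} Define a logical relation $\approx$ on the spaces $M_A$. It is equality on $\real$ and componentwise on products, and $f\approx g$ holds if $f\,x\approx g\,y$ whenever $x\approx y$. By induction on types, $\approx$ is a closed subset of $M_A\times M_A$. By induction on terms, using the clauses above, $\vec\xi\approx\vec\xi'$ implies $\sem t\vec\xi\approx\sem t\vec\xi'$. So every program is related to itself, and by density $\approx$ is reflexive on $M_A$.

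If $x\approx y$, then $C\,x=C\,y$ for every context $C$, and so $x=y$. Now suppose that $f\,x=g\,x$ for all $x\in M_A$. For $x\approx y$ we get $f\,x\approx f\,y=g\,y$. Hence $f\approx g$, and so $f=g$.

We can thus identify each $f\in M_{A\To B}$ with the function $x\mapsto f\,x$, and $M$ is a Polish model. The value of a closed term is its class in $X_A\subseteq M_A$, so $M$ is fully abstract.
\end{proof}

\section{The Fundamental Lemma}

In this section we draw the quantitative consequences of the Leibniz rule \eqref{eq:leib}, first in the language of differential logical relations and then for real-valued metrics.

\subparagraph{One Quantale for All Types}
Let $\mathcal Q=[0,\infty]^\N$ be the countable power of the Lawvere quantale, with the convention $0\cdot\infty=0$. Define $\rho_A\subseteq M_A\times\mathcal Q\times M_A$ by
\[
(x,a,y)\in\rho_A\iff d_k(x,y)\leq a_k\ \text{ for all }k.
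\]
This relation is reflexive, symmetric and transitive, and $(x,0,y)\in\rho_A$ implies $x=y$. Nevertheless, a distance between two functions still determines an error transformer, as required of a differential logical relation.

\begin{theorem}[Fundamental Lemma]\label{thm:fl}
Let $(f,a,g)\in\rho_{A\To B}$, and define $a^\sharp\colon M_A\times\mathcal Q\to\mathcal Q$ by
\[
a^\sharp(x,b)_k=a_{k+1}\,|x|_{k+1}+(|f|_{k+1}+a_{k+1})\,b_{k+1}.
\]
For all $(x,b,y)\in\rho_A$, both $(f\,x,a^\sharp(x,b),g\,y)$ and $(f\,x,a^\sharp(x,b),f\,y)$ belong to $\rho_B$. In particular, every term $z:A\vdash t:B$ satisfies
\[
d_k(\sem tx,\sem ty)\leq|\lambda z.t|_{k+1}\;d_{k+1}(x,y).
\]
\end{theorem}
\begin{proof}
Apply \eqref{eq:leib} to $(f,g)$ and to $(f,f)$, and use $|g|_{k+1}\leq|f|_{k+1}+d_{k+1}(f,g)$.
\end{proof}

Thus $(f,a^\sharp,g)$ is a morphism of the category $\mathbf{Qqm}$ of \cite{DHP25}, between objects that satisfy all the metric axioms.

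\begin{example}
Let $\tau_n$ be the Taylor polynomials of $\sin$ at $0$. Together with $\sin$ they form a compact subset of $C^1(\R)$, which we may take as one of the sets $\Phi_l$. The scheme $\lambda x.\theta(x)$ and (P3) show that $\tau_n\to\sin$ in $M_{\real\To\real}$. The distance between $\tau_1=\lambda x.x$ and $\sin$ is finite, and for all $F,G\in M_{(\real\To\real)\To\real}$,
\[
|F\,\tau_n-G\sin|\leq d_1(F,G)\,|\tau_n|_1+|G|_1\,d_1(\tau_n,\sin).
\]
A single null sequence thus controls the approximation error in every context, however often the context uses its argument, and even if the context is itself only approximated.
\end{example}

\subparagraph{Real-Valued Sensitivities}
A suitable choice of the weights in \eqref{eq:d} absorbs the shift from $k$ to $k+1$.

\begin{theorem}\label{thm:num}
The spaces $M_A$ carry complete metrics $d$, inducing their topologies, with the following properties.
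\begin{enumerate}
\item Every program $f\colon A\To B$ is a Lipschitz map from $(M_A,d)$ to $(M_B,d)$.
\item For all programs $f\colon A\To B$ and $x\colon A$, there is $L<\infty$ such that, for all $g\in M_{A\To B}$ and $y\in M_A$,
\[
d(f\,x,g\,y)\leq L\cdot\max\bigl(d(f,g),d(x,y)\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Enumerate the types as $A_1,A_2,\dots$. Put $N_0=N_1=1$. For $k\geq1$, choose $N_{k+1}$ so that $N_{k+1}\geq N_k\,|x|_{k+1}$ for all $x\in L_k^{A_j}$ with $j\leq k$. This is possible because sizes are bounded on each family. Every program $x$ lies in these sets from some $k$ on, so
\[
K(x)=\sup_k\,|x|_{k+1}\,N_k/N_{k+1}<\infty.
\]
Define $d$ by \eqref{eq:d}, and let $\varepsilon=\max(d(f,g),d(x,y))$.

If $2^{-(k+1)}\leq\varepsilon$, the $k$-th term in the definition of $d(f\,x,g\,y)$ is at most $2\varepsilon$. Otherwise $d_{k+1}(f,g)$ and $d_{k+1}(x,y)$ are at most $\varepsilon/N_{k+1}\leq1$. Then $|g|_{k+1}\leq2|f|_{k+1}$, and \eqref{eq:leib} gives
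\[
N_k\,d_k(f\,x,g\,y)\leq\bigl(K(x)+2K(f)\bigr)\,\varepsilon.
\]
This proves the second claim. When $g=f$, the first summand of \eqref{eq:leib} vanishes. The same argument then gives the constant $\max(2,K(f))$ for arbitrary $x,y\in M_A$, which proves the first claim.
\end{proof}

On $\real$, this metric induces the usual topology but is not the Euclidean distance. Theorem~\ref{thm:holder} shows that this cannot be avoided.

\subparagraph{Limits}
Theorems~\ref{thm:fl} and~\ref{thm:num} pass from functions to their values. The next result goes in the opposite direction, and describes convergence at function types in the manner of a logical relation.

\begin{proposition}\label{prop:lim}
A sequence $(f_n)$ converges to $f$ in $M_{A\To B}$ if and only if it is bounded and $f_n\,x\to f\,x$ for every program $x$ of type $A$.
\end{proposition}
\begin{proof}
Necessity follows from the continuity of sizes and of application. Conversely, a bounded sequence is relatively compact by Lemma~\ref{lem:hb}. Each of its cluster points agrees with $f$ on the dense set $X_A$, and so equals $f$.
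\end{proof}

\section{Which Languages Have a Metric Model?}

In this section we show that the hypotheses of Theorem~\ref{thm:lift} are optimal. The set $\Phi$ is now arbitrary, apart from containing subtraction and multiplication. We write $0$ for the constantly zero element of a function type.

\subparagraph{A Characterisation}
Call a topological model \emph{locally Lipschitz} if, for all $f\in M_{\real\To\real}$ and $u\in\R$, there are neighbourhoods $W$ of $f$ and $J$ of $u$ such that the elements of $W$ have a common Euclidean Lipschitz constant on $J$. This is a weak requirement, as it concerns a single type.

\begin{theorem}\label{thm:char}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda(\Phi)$ has a topological model;
\item[(b)] $\Lambda(\Phi)$ has a fully abstract Polish model;
\item[(c)] $\Phi$ is $C^0$-small.
\end{enumerate}
They remain equivalent if the models in (a) and (b) are required to be locally Lipschitz and $C^0$ is replaced by $C^1$ in (c).
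\end{theorem}
\begin{proof}
Clearly (b) implies (a).

\emph{(c) implies (b).} Write $\Phi=\bigcup_l\Phi_l$ with each $\Phi_l$ relatively compact in $C^r$. Let $\overline\Phi$ be the union of the closures, and let $M$ be the model of $\Lambda(\overline\Phi)$ given by Theorem~\ref{thm:lift}. It is also a Polish model of $\Lambda(\Phi)$. By (P3), every $\overline\Phi$-program is a limit of $\Phi$-programs. So two points separated by a $\overline\Phi$-context are separated by a nearby $\Phi$-context, and $M$ is fully abstract for $\Lambda(\Phi)$. If $r=1$, the inequality $|g\,u-g\,v|\leq|g|_1\,d_1(u,v)$ shows that $M$ is locally Lipschitz.

\emph{(a) implies (c), for $C^0$.} Fix an arity $n$ and let $A=\real^n\To\real$. Application is continuous at $(0,0)$. So there are neighbourhoods $U$ of $0$ in $M_{A\To\real}$ and $V$ of $0$ in $M_A$ such that $|F\,f|\leq1$ for all $F\in U$ and $f\in V$. For an integer $m\geq1$, the map
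\[
\R^n\times\R^n\to M_{A\To\real},\qquad(a,b)\mapsto\lambda f.\ m\cdot\bigl(f(b+a)-f(b)\bigr)
\]
is continuous, and its value is $0$ when $a=0$. By compactness, there is $\eta_m>0$ such that its value lies in $U$ whenever $|a|\leq\eta_m$ and $|b|\leq m$. For such $a,b$, every $f\in V$ satisfies $|f(b+a)-f(b)|\leq1/m$. Hence $V$ is equicontinuous.

Likewise $\lambda f.\,\varepsilon\cdot f(0)$ lies in $U$ for some $\varepsilon>0$, so $V$ is bounded at the origin. Being equicontinuous, it is bounded on every ball. By the Arzel\`a--Ascoli theorem, $V$ is relatively compact in $C^0(\R^n)$.

For $\phi\in\Phi$ of arity $n$, the map $\varepsilon\mapsto\lambda x.\,\varepsilon\cdot\phi(x)$ is continuous and sends $0$ to $0$. So $\phi/m\in V$ for some integer $m\geq1$. The $n$-ary primitives are therefore covered by the relatively compact sets $mV$.

\emph{(a) implies (c), for $C^1$.} By the last paragraph, it suffices to find a neighbourhood $V'\subseteq V$ of $0$ which is relatively compact in $C^1(\R^n)$. Choose a neighbourhood $W$ of $0$ in $M_{\real\To\real}$, and $\delta,L>0$, such that every element of $W$ is $L$-Lipschitz on $[-\delta,\delta]$. Choose neighbourhoods $U'$ of $0$ in $M_{A\To(\real\To\real)}$ and $V'\subseteq V$ of $0$ in $M_A$ such that $G\,f\in W$ for all $G\in U'$ and $f\in V'$.

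Fix a standard basis vector $e$ of $\R^n$. As before, for each $m\geq1$ there is $\eta'_m\in(0,\delta]$ such that
\[
\lambda f.\,\lambda s.\ m\cdot\bigl(f(b+a+se)-f(b+se)\bigr)\in U'\qquad\text{for }|a|\leq\eta'_m,\ |b|\leq m.
\]
Let $f\in V'$ and write $q_h(b)=(f(b+he)-f(b))/h$. The Lipschitz bound between $s=0$ and $s=h$ gives
\begin{equation}\label{eq:q}
|q_h(b+a)-q_h(b)|\leq L/m\qquad\text{for }0<|h|\leq\delta,\ |a|\leq\eta'_m,\ |b|\leq m.
\end{equation}
For an integer $N\geq1$, the quotient $q_h(b)$ is the average of $q_{h/N}(b+jhe/N)$ over $0\leq j<N$. So \eqref{eq:q} yields
\begin{equation}\label{eq:q2}
|q_h(b)-q_{h/N}(b)|\leq L/m\qquad\text{for }0<h\leq\eta'_m,\ |b|\leq m.
\end{equation}
If $h,h'\in(0,\eta'_m]$ have a rational ratio, a common subdivision gives $|q_h(b)-q_{h'}(b)|\leq2L/m$ for $|b|\leq m$. Since $f$ is continuous, this extends to all $h,h'$ in that interval.

Hence $q_h$ converges locally uniformly, as $h\downarrow0$, to a continuous function. The quotients $q_{-h}(b)=q_h(b-he)$ have the same limit, which is therefore $\partial_ef$. By \eqref{eq:q}, the functions $\partial_ef$ with $f\in V'$ are equicontinuous. By \eqref{eq:q2}, they satisfy $|\partial_ef(0)|\leq|q_{\eta'_1}(0)|+L$, which is bounded on $V'$. A second use of the Arzel\`a--Ascoli theorem concludes the proof.
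\end{proof}

In the first equivalence, therefore, generalized distances bring no additional languages: if any topologies make application continuous, so do complete separable metrics. By Example~\ref{ex:small}, the calculus of \cite{DHP25} has no topological model, even when it is restricted to smooth primitives. A countable $\Phi$ has a Polish model exactly when its elements are continuous, and a locally Lipschitz one exactly when they are continuously differentiable. For instance, the Lipschitz primitive $\max(0,x)$ already rules out a locally Lipschitz model.

\subparagraph{One Number Is Not Enough}
When $r=1$, Theorem~\ref{thm:fl} gives Lipschitz bounds using a sequence of distances that are locally Euclidean on $\real$. Theorem~\ref{thm:num} gives them using a single distance that is not. The two advantages cannot be combined. Say that a map $f$ is \emph{H\"older at $x$} if there are $\alpha,\eta,L>0$ such that $d(f\,x,f\,y)\leq L\,d(x,y)^\alpha$ whenever $d(x,y)\leq\eta$.

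\begin{theorem}\label{thm:holder}
Let $M$ be any model and let $Z=(\real\To\real)\To\real$. Give $\R$ the Euclidean distance, and give $M_Z$ an arbitrary function $d\colon M_Z\times M_Z\to[0,\infty]$. Then at least one of the following programs, of types $\real\To Z$, $Z\To Z$ and $Z\To\real$, is not H\"older at $0$:
\[
E=\lambda\varepsilon.\lambda f.\,\varepsilon\cdot f(2),\qquad
D=\lambda F.\lambda f.\,F(\lambda x.f(f\,x)),\qquad
O=\lambda F.\,F(\lambda x.\,x\cdot x).
\]
\end{theorem}
\begin{proof}
All three programs send $0$ to $0$. Since $D^nF$ applies $F$ to the $2^n$-th iterate of its argument,
\[
O(D^n(E\,\varepsilon))=\varepsilon\cdot2^{2^{2^n}}.
\]
Suppose that all three are H\"older at $0$. By decreasing the exponents and the radii, we may assume that they share $\alpha,\eta\in(0,1)$ and that $L=1$. Take $\varepsilon=\eta^{\alpha^{-(n+2)}}$. After $j$ of the $n+2$ applications above, the distance from $0$ is at most $\eta^{\alpha^{j-n-2}}\leq\eta$, by induction on $j$. Thus $\varepsilon\cdot2^{2^{2^n}}\leq1$, that is,
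\[
2^{2^n}\leq\alpha^{-(n+2)}\log_2(1/\eta).
\]
This is false for large $n$.
\end{proof}

No metric axiom was used. The theorem also covers finite tuples of distances, compared through their maximum. In this sense, the countably many coordinates of $\mathcal Q$ are necessary.

\section{Recursion and Probabilistic Choice}

In this section we extend the construction to a total probabilistic language, and show that monadic types become spaces of probability measures.

The language $\Lambda^+(\Phi)$ adds a type $\nat$, with zero, successor and G\"odel's recursor at all types. It also adds types $\TT A$, with the monadic constructs $\ret(t)$ and $\letin xts$, a fair choice $t\oplus s$, a constant $\unif\colon\TT\real$, and an observation $\mean(t)\colon\real$ for $t\colon\TT\real$.

In the set-theoretic semantics, $\TT$ is the continuation monad with answers in $\R$, and $\oplus$ is the pointwise average. The constant $\unif$ sends a continuous function to its integral over $[0,1]$, and any other function to $0$. Finally, $\mean(\mu)=\mu(\mathrm{id})$. Contextual equivalence is defined as before. We write
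\[
\bind\,\mu\,f=(\letin x\mu{f\,x}),\qquad\langle\mu\mid\kappa\rangle=\mean(\letin x\mu{\ret(\kappa\,x)}).
\]

\begin{theorem}\label{thm:prob}
Let $\Phi$ be $\sigma$-compact in $C^r$ and contain $\arctan$. Then Theorems~\ref{thm:lift}, \ref{thm:fl} and~\ref{thm:num} hold for $\Lambda^+(\Phi)$, with $M_\nat=\N$ discrete. Moreover, there are continuous injections $\mu\mapsto m_\mu$ from $M_{\TT A}$ into the space of Borel probability measures on $M_A$, with the weak topology, such that
\[
m_{\ret(x)}=\delta_x,\qquad m_{\bind\,\mu\,f}=\int m_{f\,x}\,\mathrm dm_\mu(x),\qquad m_{\mu\oplus\nu}=\tfrac12(m_\mu+m_\nu).
\]
The measure $m_\unif$ is Lebesgue measure on $[0,1]$, and $\mean(\mu)$ is the mean of $m_\mu$.
\end{theorem}
\begin{proof}
\emph{Regularity.} Families are defined as before, where only the real numerals are turned into parameters. We prove Lemma~\ref{lem:reg} by Tait's method \cite{Tai67}. Consider terms that may contain placeholders and free variables of type $\real$. Call such a term \emph{good}:
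\begin{itemize}
\item at $\real$, if its value lies in $\BB(P)$ for every choice of the box $I$;
\item at $\nat$, if its value does not depend on the parameters;
\item at $A\times B$, if both projections are good;
\item at $A\To B$, if it sends good terms, possibly with further parameters, to good terms;
\item at $\TT A$, if it has the same denotation as a finite tree, whose nodes are choices $\oplus$ or samplings $\letin u\unif{(-)}$, and whose leaves are terms $\ret(s)$ with $s$ good.
\end{itemize}
Goodness is invariant under equality of denotations and under adding parameters. By induction on $t$, substituting good terms for the free variables of $t$ gives a good term. For the recursor, unfold it according to the constant value of its counter. For $\mathsf{let}$, graft the trees, using the monad laws and the distributivity of $\mathsf{let}$ over $\oplus$. For $\mean$, note that averaging and integration over $[0,1]$ preserve membership in the spaces $\BB(P)$. The other cases are immediate. So all schemes and contexts are good. Lemma~\ref{lem:reg} follows, and with it the rest of Section 3.

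\emph{Distances.} The tree of a family $p$ of type $\TT A$ has finitely many leaves $\ret(q_j(z,u))$, where $u$ lists the sampled variables and each $q_j$ is a restriction of a family. For $\mu=p(z)$, let $m_\mu$ be the corresponding convex combination of the images of Lebesgue measure under the maps $q_j(z,-)$. It is a measure on one of the compact spaces $L_i^A$, and $\int C\,\mathrm dm_\mu=\langle\mu\mid C\rangle$ for every context $C$. By the Stone--Weierstrass theorem, it depends only on $\mu$.

We make two additions to the proof of Proposition~\ref{prop:leibniz}. First, we put the definable inclusion $\N\to\R$ into $\CC_0^\nat$. This makes $X_\nat=\N$ complete and discrete. Second, by (P3) the function $\mu\mapsto\int|x|_k^2\,\mathrm dm_\mu(x)$ is continuous along families. We put a majorant for it, given by Lemma~\ref{lem:maj}, into $\CC_{k+1}^{\TT A}$. The completion and Lemma~\ref{lem:hb} are unchanged. The new constructs are expressed by programs, so they extend to the completions. By density, the equations of the recursor and the monad laws still hold, and so do
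\begin{equation}\label{eq:monad}
\begin{gathered}
\langle\ret(x)\mid\kappa\rangle=\kappa\,x,\qquad
\langle\bind\,\mu\,f\mid\kappa\rangle=\bigl\langle\mu\mid\lambda x.\langle f\,x\mid\kappa\rangle\bigr\rangle,\\
\langle\mu\oplus\nu\mid\kappa\rangle=\tfrac12\bigl(\langle\mu\mid\kappa\rangle+\langle\nu\mid\kappa\rangle\bigr),\qquad
\mean(\mu)=\langle\mu\mid\lambda x.x\rangle.
\end{gathered}
\end{equation}

\emph{Measures.} Say that a Borel probability measure $m$ on $M_A$ \emph{represents} $\mu\in M_{\TT A}$ if
\[
\int|x|_k^2\,\mathrm dm\leq|\mu|_{k+1}\ \text{ for all }k,\qquad
\int\kappa\,\mathrm dm=\langle\mu\mid\kappa\rangle\ \text{ for all }\kappa\in M_{A\To\real}.
\]
If $\mu$ is a program, then $m_\mu$ represents it. Here the second condition passes from contexts to all $\kappa$ by density, since $|\kappa\,x-\kappa'x|\leq d_1(\kappa,\kappa')\,|x|_1$.

The bounded contexts form an algebra, which separates the points of $M_A$ because $\arctan\in\Phi$. On a Polish space, a point-separating algebra of bounded continuous functions determines Borel probability measures \cite[Chapter~3, Theorem~4.5]{EK86}. So representing measures are unique.

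Suppose that $\mu_n\to\mu$ and that $m_n$ represents $\mu_n$. The sets $\{x\mid |x|_k\leq c_k\text{ for all }k\}$ are compact by Lemma~\ref{lem:hb}. So the moment bounds and Markov's inequality show that $(m_n)$ is tight. Every weak cluster point $m$ inherits the moment bounds. Each $\kappa$ is uniformly integrable for $(m_n)$, since $|\kappa\,x|\leq|\kappa|_1|x|_1$. Thus $m$ represents $\mu$. By Prokhorov's theorem and uniqueness, $m_n\to m$. It follows that every $\mu$ has a unique representing measure $m_\mu$, which depends continuously on $\mu$.

\emph{Extensionality.} Extend $\approx$ by equality on $\nat$. On $\TT A$, let $\mu\approx\nu$ hold if $\langle\mu\mid\kappa\rangle=\langle\nu\mid\kappa'\rangle$ whenever $\kappa\approx\kappa'$. These relations are closed, and the new constructs preserve them. For the recursor, use induction on the counter. For $\ret$, $\bind$, $\oplus$ and $\mean$, use \eqref{eq:monad}. For $\unif$, note that related functions on $\R$ have the same values, hence the same integral. As in the proof of Theorem~\ref{thm:lift}, $\approx$ is equality and $M$ is a fully abstract Polish model. The proofs in Section 5 apply verbatim.

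If $m_\mu=m_\nu$, then $\langle\mu\mid\kappa\rangle=\langle\nu\mid\kappa\rangle$ for all $\kappa$. So $\mu\approx\nu$, and $\mu=\nu$. Finally, \eqref{eq:monad} gives the formula for $\mean$, and shows that the two sides of each stated identity between measures agree on bounded contexts. The measure $m_\unif$ is Lebesgue measure by construction.
\end{proof}

\section{Related Work}

Differential logical relations were introduced in \cite{DGY19}. Our starting point is the analysis of their metric structure in \cite{DHP25}, which also raises the questions of observational distances, limits and probabilistic choice. Its extended version \cite{DHP26} shows that a coarsest differential prelogical relation need not exist. Our distances are observational, but they depend on choices and are not claimed to be coarsest.

The closest positive results are those of Geoffroy and Pistone \cite{GP21} and Pistone \cite{Pis21}. They lift the Euclidean metric to all simple types, in \cite{Pis21} also under a local Lipschitz condition, with distances valued in quantales that depend on the type. The negative results in those papers concern specific exponential constructions. Metric models with non-expansive maps are studied in \cite{DHLP22}; such maps exclude multiplication on the Euclidean line. Maestracci and Pistone \cite{MP25} use partial metrics to capture Scott topologies, and define a contextual partial metric for untyped terms by weighting an enumeration of contexts, which makes each context continuous. Restricting the observers to obtain a non-trivial distance is also the idea behind Ehrhard's tamed contexts \cite{Ehr19}. What is new here is the simultaneous choice of observers at all types, so that function and argument can vary together.

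Several ingredients have classical antecedents. Completing the programs modulo contextual equivalence follows Milner's construction of fully abstract models \cite{Mil77}. Countable closure arguments that produce coarser second-countable topologies on topological algebras go back to Arhangel'skii; see \cite{Her01}. Lemma~\ref{lem:split} is a non-linear relative of Grothendieck's theorem on bilinear maps of (DF)-spaces \cite{Gro54}, and estimates with a shift of index are familiar from Nash--Moser theory \cite{Ham82}. The necessity argument in Theorem~\ref{thm:char} is in the tradition of Arens \cite{Are46} and Maissen \cite{Mai63}, who showed that continuity of evaluation forces local compactness or normability. The relation on $\TT A$ in Section 7 is a $\top\top$-lifting \cite{LS05}.

Aumann \cite{Aum61} proved that no $\sigma$-algebra on the set of all Borel maps $\R\to\R$ makes evaluation measurable. This is one motivation for quasi-Borel spaces \cite{HKSY17}. Theorem~\ref{thm:prob} stays within Polish spaces and the Giry monad \cite{Gir82}, at the price of continuous primitives and smaller function spaces.

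\section{Conclusion}

We have shown that copying and higher-order functions do not prevent a language from having a semantics in ordinary metric spaces. With continuous primitives, the only obstacle is a set of primitives that is too large, and it does not arise for countable languages. For the full set of continuous primitives, no topological model exists, whereas differential logical relations still apply. In the languages that do have a metric model, Lipschitz reasoning requires either infinitely many distances or a distance on the reals other than the Euclidean one.

Two limitations remain. First, our distances are obtained by successive diagonal choices, and we make no claim about the size or the computability of the resulting constants. It would be useful to find explicit classes $\CC_k$ for particular primitives. Second, all our languages are total. General recursion calls for non-Hausdorff spaces, and it is natural to ask for a counterpart of Theorem~\ref{thm:char} for partial metrics.

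\end{document}
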